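\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pps}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mbS}{\mathbf{S}^I}
\newcommand{\mbU}{\mathbf{U}}
\newcommand{\mbA}{\mathbf{A}}
\newcommand{\mbB}{\mathbf{B}}
\newcommand{\Ri}{R_\infty}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}

\title[Property $\Ri$ for generalised Abels groups]{A short proof of property $\Ri$ for generalised Abels groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How much must one know about an automorphism of a triangular matrix group to see that it has infinitely many twisted conjugacy classes? We show that its effect on two matrix entries is enough. This gives a short proof of the theorem of Dekimpe, Lins de Araujo and Santos Rego on property~$\Ri$ for finitely generated generalised Abels groups. The proof needs neither Levchuk's classification of automorphisms, nor Jabara's lemma, nor Hall's theorem on residual finiteness. It treats all infinite integral domains at once, and so also confirms a conjecture of those authors.
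\end{abstract}

\maketitle

\section{Introduction}

An automorphism $\varphi$ of a group $G$ makes $G$ act on itself by $(g,x)\mapsto gx\varphi(g)^{-1}$. The orbits are the \emph{$\varphi$-conjugacy classes}, and their number is the \emph{Reidemeister number} $R(\varphi)$. If this number is infinite for every $\varphi\in\Aut(G)$, one says that $G$ has \emph{property~$\Ri$}.

This note concerns a family of soluble groups introduced by Dekimpe, Lins de Araujo and Santos Rego~\cite{DLS}. For an integral domain $R$ and a subset $I\subseteq\{1,\dots,n\}$, put
\[
\mbS_n(R)=\{g\in\GL_n(R)\mid g \text{ is upper triangular and } g_{j,j}=1 \text{ for all } j\notin I\}.
\]
The empty set gives the unitriangular group $\mbU_n(R)$, the full set gives the Borel subgroup $\mbB_n(R)$, and $I=\{2,\dots,n-1\}$ gives Abels' group $\mbA_n(R)$. Following~\cite{DLS}, we say that $I$ satisfies the \emph{(NG)-condition} if it meets $\{i,i+1\}$ for each $1\le i<n$.

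\begin{thm}\label{mainthm}
Let $R$ be an infinite integral domain and $n\ge4$. Suppose that $I$ satisfies the (NG)-condition, or merely that $I$ meets both $\{1,2\}$ and $\{n-1,n\}$. If $\mbS_n(R)$ is finitely generated, then it has property~$\Ri$.
\end{thm}

The main theorem of~\cite{DLS}, Theorem~1.4 there, is the case in which $I$ satisfies the (NG)-condition and $R$ has characteristic zero or is of the form $\F_q[t,f_1(t)^{-1},\dots,f_{\ell-1}(t)^{-1}]$. Its extension to all infinite domains is \cite[Conjecture~1.7]{DLS}, which Theorem~\ref{mainthm} confirms.

Our main point is the proof. Up to an inner automorphism, every automorphism of $\mbS_n(R)$ acts on the quantity $x_{1,2}+x_{n-1,n}$, for $x$ unitriangular, through a ring automorphism $\alpha$ of $R$. The class of this quantity in the additive group $R/(\id-\alpha)R$ is therefore invariant, and reduction modulo maximal ideals shows that this group is infinite. An elementary count then gives the result.

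The same lemmas apply to central quotients of Abels' group. Write $e_{i,j}(r)$ for the elementary matrix with entry $r$ in position $(i,j)$.

\begin{thm}\label{quotientthm}
Let $R$ be an infinite integral domain such that $\mbA_4(R)$ is finitely generated. Then $\mbA_4(R)/E$ has property~$\Ri$ for every subgroup $E$ of the central subgroup $\{e_{1,4}(r)\mid r\in R\}$.
\end{thm}

For certain rings $\F_2[t,t^{-1},f(t)^{-1}]$, this is proved in \cite[Section~6]{DLS} by a separate argument that computes their automorphism groups. It is combined there with work of Minasyan, Osin and Witzel~\cite{MOW} to obtain uncountably many quasi-isometry classes of amenable groups with~$\Ri$.

\subsection{Context and earlier work}

Nasybullov~\cite{Nasybullov} studied property~$\Ri$ for unitriangular groups, and Lins de Araujo and Santos Rego~\cite{LS1,LS2} for Borel subgroups. In particular, \cite[Theorem~1.2]{LS2} reduces the problem for $\mbB_n(R)$, when $n\ge4$ and the unit group is finitely generated, to Reidemeister numbers of additive maps built from ring automorphisms. That reduction rests on Levchuk's classification of the automorphisms of $\mbU_n(R)$~\cite{Levchuk}.

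The only earlier proof of \cite[Theorem~1.4]{DLS} known to us is the original one. It also starts from Levchuk's classification, and uses it to find infinitely many fixed points in a metabelian quotient. In positive characteristic this step needs the finiteness of the automorphism group of the ring~\cite{MitraSankaran}. Hall's theorem~\cite{Hall} makes the quotient residually finite, and Jabara's lemma~\cite{Jabara} then converts fixed points into twisted conjugacy classes. We use none of these four results, and we do not distinguish cases according to $I$ or the characteristic. Apart from elementary algebra, our only input is the Nullstellensatz.

Several ideas below are borrowed. From \cite[Sections~3 and~4]{DLS} we take the choice of the two outer superdiagonal entries and their correction by a diagonal matrix; our invariant is dual to the fixed points $e_{1,2}(s)e_{n-1,n}(s)$ found there. The diagonal action is used to tell entries apart in \cite[Lemma~6.2]{DLS}, for $n=4$. Recovering the ring from the commutator map goes back to Mal'cev~\cite{Malcev}, and the passage to the additive group of $R$ follows~\cite{LS2}. What we add is, firstly, that the two outer entries form a characteristic section on which automorphisms can be computed directly (Proposition~\ref{pps:key}) and, secondly, that $R/(\id-\alpha)R$ is infinite for all the rings concerned (Lemma~\ref{lem:cokernel}).

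\subsection{Outline of the paper}

Section~\ref{sec:background} proves three general lemmas and records the basic structure of $\mbS_n(R)$. Theorem~\ref{mainthm} is proved in Section~\ref{sec:main}. Section~\ref{sec:quotients}, which is not needed for Theorem~\ref{mainthm}, contains the proof of Theorem~\ref{quotientthm}.

\section{Background}\label{sec:background}

\subsection{Notation and auxiliary results}

Throughout, $R$ is an integral domain and $R^\times$ is its group of units. We write $[x,y]=xyx^{-1}y^{-1}$ and $\iota_g(x)=gxg^{-1}$, and $\gamma_k$ denotes the $k$-th term of the lower central series. Right multiplication by $g$ carries the $(\iota_g\circ\varphi)$-conjugacy classes bijectively to the $\varphi$-conjugacy classes, so
\begin{equation}\label{eq:inner}
R(\iota_g\circ\varphi)=R(\varphi).
\end{equation}

Ring automorphisms will come from the following familiar functional equation; compare~\cite{Malcev}.

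\begin{lem}\label{lem:equation}
Let $h$ be an automorphism of $(R,+)$, and let $k,f\colon R\to R$ be maps such that
\[
h(ra)=k(r)f(a)\quad\text{for all } r,a\in R.
\]
Then $h(1)$ and $f(1)$ are units, $\alpha=h(1)^{-1}h$ is a ring automorphism, and $f=f(1)\alpha$.
\end{lem}

\begin{proof}
Taking $r=1$ and $a=1$ in turn gives $h=k(1)f=f(1)k$. Since $h$ is onto, $k(1)$ and $f(1)$ are units, and so is $h(1)=k(1)f(1)$. Hence $\alpha$ is an additive bijection with $\alpha(1)=1$, and we have $f=f(1)\alpha$ and $k=k(1)\alpha$. Dividing the equation by $h(1)$ now gives $\alpha(ra)=\alpha(r)\alpha(a)$.
\end{proof}

We use the Nullstellensatz over $\Z$ in the following form \cite[Theorem~4.19]{Eisenbud}: \emph{if an integral domain is finitely generated as a ring, then its maximal ideals have finite index and their intersection is zero.} Letting automorphisms act on the resulting finite quotients is a standard device; see for instance the proof of \cite[Lemma~3.1]{BPZ}.

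\begin{lem}\label{lem:cokernel}
Suppose that $R$ is infinite and finitely generated as a ring, and let $\alpha$ be a ring automorphism of $R$. Then the additive group $R/(\id-\alpha)R$ is infinite.
\end{lem}

\begin{proof}
There are infinitely many maximal ideals, since otherwise $R$ would embed in a finite product of finite fields. Only finitely many have a given index $q$, since there are only finitely many ring homomorphisms $R\to\F_q$. Thus $\alpha$ permutes the maximal ideals in infinitely many finite orbits.

Take any $m$ of these orbits, and let $J$ be the intersection of all their members $\mathfrak m$. Then $\alpha$ acts on the finite ring $A=R/J\cong\prod_{\mathfrak m}R/\mathfrak m$. It fixes each of the $m$ elements that equal $1$ along one orbit and $0$ along the others. An endomorphism of a finite abelian group has kernel and cokernel of the same order, so
\[
|R/(\id-\alpha)R|\ \ge\ |A/(\id-\alpha)A|\ =\ |\{a\in A\mid\alpha(a)=a\}|\ \ge\ m.\qedhere
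\]
\end{proof}

To get from the ring to a group we use a standard count for extensions; compare \cite[Lemma~1.1]{GW} and \cite[Lemmas~2.2 and~2.3]{LS2}.

\begin{lem}\label{lem:criterion}
Let $R$ and $\alpha$ be as in Lemma~\ref{lem:cokernel}. Let $\psi$ be an automorphism of a finitely generated group $G$, and let $N$ be a normal subgroup with $\psi(N)=N$ and $G/N$ abelian. If some epimorphism $\sigma\colon N\to(R,+)$ satisfies $\sigma\circ\psi=\alpha\circ\sigma$ on $N$, then $R(\psi)=\infty$.
\end{lem}

\begin{proof}
Suppose that $R(\psi)<\infty$, and let $\overline\psi$ be the automorphism induced on the finitely generated abelian group $G/N$. Each $\psi$-conjugacy class maps to a single element of the cokernel of $\id-\overline\psi$. This cokernel is therefore finite and, by comparing ranks, so is the kernel. Let $Ng_1,\dots,Ng_m$ be the elements of the kernel.

Let $\tau\colon N\to R/(\id-\alpha)R$ be the epimorphism induced by $\sigma$, so that $\tau\circ\psi=\tau$. Suppose that $x$ and $y=gx\psi(g)^{-1}$ both lie in $N$. Then $\overline\psi$ fixes $Ng$, so $g=zg_j$ for some $z\in N$ and some $j$. Hence
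\[
\tau(y)=\tau(z)+\tau\bigl(g_jx\psi(g_j)^{-1}\bigr)-\tau(\psi(z))=\tau\bigl(g_jx\psi(g_j)^{-1}\bigr).
\]
Thus $\tau$ takes at most $m$ values on the intersection of $N$ with any one class, and at most $m\cdot R(\psi)$ values altogether. This contradicts Lemma~\ref{lem:cokernel}.
\end{proof}

\subsection{Basic properties of \texorpdfstring{$\mbS_n(R)$}{SIn(R)}}

From now on let $G=\mbS_n(R)$, where $n\geq4$.

\begin{lem}\label{lem:ring}
If $G$ is finitely generated and $R$ is infinite, then $R$ is a finitely generated ring and $R^\times\ne\{1\}$.
\end{lem}

\begin{proof}
Every $r\in R$ is an entry of $e_{1,2}(r)\in G$. So $R$ is generated by the entries of a finite symmetric generating set of $G$. If $R^\times=\{1\}$, then $R$ has characteristic two and $G=\mbU_n(R)$ maps onto $(R,+)$ by $x\mapsto x_{1,2}$. Then $(R,+)$ is finitely generated of exponent two, hence finite, a contradiction.
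\end{proof}

Let $N\le G$ be the subgroup of matrices with constant diagonal. It is normal, $G/N$ is abelian, and $N$ is the direct product of $\mbU_n(R)$ with the group of scalar matrices in $G$. In particular $N$ is nilpotent, and
\[
\gamma_k(N)=\{x\in\mbU_n(R)\mid x_{i,j}=0\text{ whenever }0<j-i<k\}\quad\text{for }k\ge2.
\]
For $1\le i<n$, $g\in G$ and $x\in N$, put
\[
\chi_i(g)=g_{i,i}/g_{i+1,i+1}\in R^\times\qquad\text{and}\qquad s_i(x)=x_{i,i+1}/x_{i,i}\in R.
\]
Multiplying $2\times2$ diagonal blocks shows that $s_i\colon N\to(R,+)$ is a homomorphism and that
\begin{equation}\label{eq:action}
s_i(gxg^{-1})=\chi_i(g)\,s_i(x).
\end{equation}

The next argument is that of \cite[Proposition~2.15]{DLS}; see also \cite[Proposition~3.9]{LS1}.

\begin{lem}\label{lem:char}
The group $N$ contains every nilpotent normal subgroup of $G$, and so is characteristic in $G$.
\end{lem}

\begin{proof}
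Let $g$ lie in a nilpotent normal subgroup $M$, and fix $i$. Put $x_0=e_{i,i+1}(1)$ and $x_k=[g,x_{k-1}]$. Then $x_1\in M$, so $x_k=1$ for large $k$. On the other hand, \eqref{eq:action} gives $s_i(x_k)=(\chi_i(g)-1)^k$. As $R$ is a domain, $\chi_i(g)=1$. This holds for all $i$, so $g\in N$.
\end{proof}

\section{The group \texorpdfstring{$\mbS_n(R)$}{SIn(R)} has \texorpdfstring{$\Ri$}{R-infinity}}\label{sec:main}

\subsection{Automorphisms and the two outer entries}

Consider the epimorphism
\[
\sigma=s_1+s_{n-1}\colon N\to(R,+).
\]

\begin{pps}\label{pps:key}
Suppose that $R^\times\ne\{1\}$ and that $I$ meets both $\{1,2\}$ and $\{n-1,n\}$. For every $\varphi\in\Aut(G)$ there are $d\in G$ and a ring automorphism $\alpha$ of $R$ such that $\sigma\circ\iota_d\circ\varphi=\alpha\circ\sigma$ on $N$.
\end{pps}

\begin{proof}
\emph{Step 1: $\varphi$ acts on the pair of outer entries.}
By Lemma~\ref{lem:char}, $\varphi$ preserves $N$, $\gamma_{n-2}(N)$ and $\gamma_{n-1}(N)=\{e_{1,n}(r)\mid r\in R\}$. In particular, $\varphi(e_{1,n}(r))=e_{1,n}(h(r))$ for an automorphism $h$ of $(R,+)$. For $x\in N$ and $y\in\gamma_{n-2}(N)$ we have
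\begin{equation}\label{eq:commutator}
[x,y]=e_{1,n}\bigl(s_1(x)\,y_{2,n}-s_{n-1}(x)\,y_{1,n-1}\bigr).
\end{equation}
To see this, rescale $x$ to be unitriangular. The matrix $y-1$ is supported on the positions $(1,n-1)$, $(2,n)$ and $(1,n)$. So $xy-yx$ is supported on $(1,n)$, with entry $x_{1,2}y_{2,n}-y_{1,n-1}x_{n-1,n}$, and $[x,y]-1=(xy-yx)(yx)^{-1}=xy-yx$.

By~\eqref{eq:commutator}, the kernel of the epimorphism $v=(s_1,s_{n-1})\colon N\to R^2$ is the centraliser of $\gamma_{n-2}(N)$ in $N$, which $\varphi$ preserves. Hence there is an additive automorphism $F$ of $R^2$ with $v\circ\varphi=F\circ v$.

\smallskip
\emph{Step 2: $F$ permutes the two coordinate axes.}
By~\eqref{eq:action}, conjugation by $g\in G$ multiplies the coordinates of $R^2$ by $\chi_1(g)$ and $\chi_{n-1}(g)$. Every pair of units occurs in this way, because $\{1,2\}$ and $\{n-1,n\}$ are disjoint and both meet $I$. As $R$ is a domain and $R^\times\neq\{1\}$, the fixed subgroups of the elements of $G$ are exactly $0$, $R^2$ and the two axes. Since $F$ maps the fixed subgroup of $g$ onto that of $\varphi(g)$, it permutes the axes. Thus
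\[
F(a_1,a_2)=\bigl(f_1(a_{\pi(1)}),\,f_2(a_{\pi(2)})\bigr)
\]
for a permutation $\pi$ of $\{1,2\}$ and additive maps $f_1,f_2\colon R\to R$.

\smallskip
\emph{Step 3: $f_1$ and $f_2$ are unit multiples of one ring automorphism.}
For $r\in R$ put $y_r=e_{2,n}(r)e_{1,n-1}(-r)$, so that $[x,y_r]=e_{1,n}(r\sigma(x))$ for all $x\in N$. Apply $\varphi$ to this identity and use~\eqref{eq:commutator} again. With $k_1(r)=\varphi(y_r)_{2,n}$ and $k_2(r)=-\varphi(y_r)_{1,n-1}$, we obtain
\[
h\bigl(r(a_1+a_2)\bigr)=k_1(r)f_1(a_{\pi(1)})+k_2(r)f_2(a_{\pi(2)})\quad\text{for all }r,a_1,a_2\in R.
\]
Setting one of $a_1,a_2$ equal to zero gives $h(ra)=k_i(r)f_i(a)$ for $i=1,2$. By Lemma~\ref{lem:equation}, $\alpha=h(1)^{-1}h$ is a ring automorphism and $f_i=u_i\alpha$ for units $u_1,u_2$.

Finally, as in Step~2, choose $d\in G$ with $\chi_1(d)=u_1^{-1}$ and $\chi_{n-1}(d)=u_2^{-1}$. Then $\iota_d\circ\varphi$ acts on $R^2$ by $(a_1,a_2)\mapsto(\alpha(a_{\pi(1)}),\alpha(a_{\pi(2)}))$. Adding the two coordinates proves the claim.
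\end{proof}

\subsection{Proof of Theorem~\ref{mainthm}}

Let $\varphi\in\Aut(G)$. By Lemma~\ref{lem:ring}, the ring $R$ is finitely generated and $R^\times\ne\{1\}$. Take $d$ and $\alpha$ from Proposition~\ref{pps:key}. Since $N$ is characteristic and $G/N$ is abelian, Lemma~\ref{lem:criterion} applies to $\psi=\iota_d\circ\varphi$. By~\eqref{eq:inner}, we conclude that $R(\varphi)=R(\psi)=\infty$.\qed

\medskip

The following example shows why we use the cokernel of $\id-\alpha$, where \cite{DLS} uses the kernel.

\begin{exm}
Let $R=\F_p[t_1^{\pm1},t_2^{\pm1}]$ and let $I$ satisfy the (NG)-condition. Then $\mbS_n(R)$ is generated by its finitely generated diagonal subgroup and the matrices $e_{i,i+1}(1)$, so Theorem~\ref{mainthm} applies. However, under the ring automorphism $t_1\mapsto t_1^2t_2$, $t_2\mapsto t_1t_2$, every non-constant monomial has an infinite orbit. Its fixed subring is therefore the finite field $\F_p$.
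\end{exm}

\section{Central quotients of Abels' group, and the proof of Theorem~\ref{quotientthm}}\label{sec:quotients}

In a central quotient the corner entry may be lost, so we work with the middle superdiagonal entry instead. The way it is singled out below follows \cite[Lemma~6.2 and Proposition~6.4]{DLS}.

\begin{proof}[Proof of Theorem~\ref{quotientthm}]
Here $G=\mbA_4(R)$ and $N=\mbU_4(R)$. By Lemma~\ref{lem:ring}, the ring $R$ is finitely generated and $R^\times\ne\{1\}$. The maps $s_i$ vanish on $E$, so the proof of Lemma~\ref{lem:char} shows that $N/E$ is characteristic in $G/E$.

Let $\varphi\in\Aut(G/E)$. Since $E\le\gamma_3(N)$, it induces automorphisms $F$ of $N/\gamma_2(N)\cong R^3$ and $F'$ of $\gamma_2(N)/\gamma_3(N)\cong R^2$. We use the coordinates $(x_{1,2},x_{2,3},x_{3,4})$ and $(x_{1,3},x_{2,4})$, respectively. The commutator induces the map
\[
\beta\colon R^3\times R^3\to R^2,\qquad\beta(\mathbf a,\mathbf b)=(a_1b_2-a_2b_1,\ a_2b_3-a_3b_2),
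\]
and $F'(\beta(\mathbf a,\mathbf b))=\beta(F(\mathbf a),F(\mathbf b))$.

By~\eqref{eq:action}, $G$ acts on $R^3$ through all triples of units with product $1$. The fixed subgroups of its elements are thus exactly $0$, $R^3$ and the three axes $L_1,L_2,L_3$. As before, $F$ permutes the axes. Since
\[
\beta(L_1,L_3)=0,\qquad\beta(L_1,L_2)=R\times0,\qquad\beta(L_3,L_2)=0\times R,
\]
it preserves the pair $\{L_1,L_3\}$, and hence also $L_2$. So the second coordinate of $F(\mathbf a)$ is $f(a_2)$ for some map $f$. Moreover, $F'$ maps $R\times0$ onto $\beta(F(L_1),L_2)$. There are therefore a map $k$ and an automorphism $h$ of $(R,+)$ such that either
\begin{align*}
F(r,0,0)&=(k(r),0,0) &&\text{and}& F'(r,0)&=(h(r),0) &&\text{for all $r$, or}\\
F(r,0,0)&=(0,0,-k(r)) &&\text{and}& F'(r,0)&=(0,h(r)) &&\text{for all $r$.}
\end{align*}
In both cases, applying $F'$ to $\beta((r,0,0),(0,a,0))=(ra,0)$ gives $h(ra)=k(r)f(a)$. By Lemma~\ref{lem:equation}, $f=u\alpha$ for a unit $u$ and a ring automorphism $\alpha$.

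Let $d$ be the image of $\operatorname{diag}(1,u^{-1},1,1)$ in $G/E$. Then $s_2\circ\iota_d\circ\varphi=\alpha\circ s_2$ on $N/E$, so $R(\varphi)=\infty$ by Lemma~\ref{lem:criterion} and~\eqref{eq:inner}.
\end{proof}

\end{document}
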